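# Optimal angles for bending deformations of complex hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a totally real Fuchsian group can be bent in $PU(2,1)$. Bending a closed hyperbolic surface along a simple closed geodesic of length $\ell$ is induced by an equivariant quasiconformal homeomorphism for all angles up to $3\arctan\sqrt{3/\cosh\ell}$. If the geodesic separates and has a collar of radius $\delta$, the same holds for all angles below $\pi-\arcsin(1/\cosh^2\delta)$, and hence up to $\pi/2$ whatever the metric. Both bounds are best possible in every genus. They come from a theorem on bending discrete subgroups of $PO(n,1)$ inside $PU(n,1)$, valid for every $n\ge2$.

## 1. Introduction

A complex hyperbolic manifold is a quotient $\mathbb H^n_{\mathbb C}/G$ of the complex unit ball by a torsion free discrete group $G\subset PU(n,1)$. We scale the Bergman metric so that its sectional curvature lies in $[-4,-1]$. The totally real subspace $\mathbb H^n_{\mathbb R}$ then has curvature $-1$. To deform the manifold is to move in the space $\mathcal T(G)$ of conjugacy classes of discrete faithful representations of $G$ in $PU(n,1)$.

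A uniform lattice acting on a complex hyperplane still preserves such a hyperplane after a small deformation [GM]. A lattice acting on $\mathbb H^n_{\mathbb R}$ can be more flexible. If its quotient contains an embedded two-sided totally geodesic hypersurface, one may rotate one side by an angle $\eta$ about the complex hyperplane spanned by a lift of the hypersurface. This gives the *bending* representations $\rho_\eta$ (see [JM], [A1], [BPW]).

Apanasov's theorem [A1, Theorem 4.7] says that, for a simple closed geodesic on a closed surface, $\rho_\eta$ is induced by a quasiconformal homeomorphism when $|\eta|$ is sufficiently small. His later version [A2] allows more general Fuchsian groups and $3p-3$ bending parameters in genus $p$. Platis [Pl] treated small quakebend deformations, and Guichard [Gu] and Parker–Platis [PP] found open sets of discrete faithful representations around the real Fuchsian ones. All of these are statements about small deformations. The closest result for large angles is due to Will [W]. He proved that bending a *punctured* surface along a bipartite ideal triangulation gives a discrete faithful representation for all angles in $[-\pi/2,\pi/2]$. We know of no earlier explicit range that holds for all closed surfaces, and of no optimal one.

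Our aim is to replace "sufficiently small" by the best possible bounds. Call a representation $\rho$ of a discrete group $G$ *quasiconformally induced* if there is a homeomorphism $F$ of $\overline{\mathbb H^n_{\mathbb C}}$ such that:

- $F\circ g=\rho(g)\circ F$ for all $g\in G$;
- inside the ball, $F$ is bi-Lipschitz and preserves the Kähler form almost everywhere;
- on the sphere at infinity, $F$ is quasiconformal for the Carnot–Carathéodory metric.

Such a $\rho$ is discrete and faithful, and it is convex cocompact if $G$ is.

**Theorem 4.9.** *Let $G\subset PO(2,1)$ uniformize a closed orientable surface of genus $p\ge2$. Let $\alpha$ be a simple closed geodesic on it, of length $\ell$, with an embedded open collar of radius $\delta$. The bending $\rho_\eta$ along $\alpha$ is quasiconformally induced in each of the following cases:*

(a) $|\eta|\le 3\arctan\sqrt{3/\cosh\ell}$;

(b) *$\alpha$ separates the surface and $|\eta|<\pi-\arcsin(1/\cosh^2\delta)$.*

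In particular, a separating geodesic can always be bent through a right angle, however long it is. Neither bound can be increased as a function of $\ell$, respectively $\delta$.

**Theorem 5.1.** *Fix $p\ge2$.*

(a) *Let $\ell>0$ and $3\arctan\sqrt{3/\cosh\ell}<\eta\le\pi$. Some closed surface of genus $p$ has a non-separating simple geodesic of length $\ell$ for which $\rho_\eta$ is not a discrete faithful representation.*

(b) *Let $\delta>0$ and $\Theta=\pi-\arcsin(1/\cosh^2\delta)$. Some closed surface of genus $p$ has a separating simple geodesic, with maximal collar radius $\delta$, for which $\rho_\eta$ is:*

- *quasiconformally induced if $|\eta|<\Theta$;*
- *discrete and faithful, with an accidental parabolic element, if $|\eta|=\Theta$;*
- *not a discrete faithful representation if $\Theta<|\eta|\le\pi$.*

Letting $\delta\to0$ shows that $\pi/2$ is the exact universal constant for separating geodesics.

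Theorem 4.9 is a special case of Theorem 4.8, which allows any dimension, any discrete group, and several hypersurfaces at once. For example, suppose that a closed hyperbolic $n$-manifold is separated by an embedded totally geodesic hypersurface. Then its bendings in $PU(n,1)$ are quasiconformally induced for all $|\eta|\le\pi/2$. For surfaces we also obtain an explicit $(3p-3)$-dimensional box of deformations (Corollary 4.10).

Two ideas in the proof are borrowed. We separate adjacent real pieces by preimages of hyperplanes under orthogonal projection to a real subspace. For $n=2$ these are the splitting surfaces of [W], which are the flat packs of [PP]. We then obtain the conjugating maps from Hamiltonian flows, a method of Korányi and Reimann [KR] that Aebischer and Miner [AM] applied to Schottky groups. The new ingredients are the two sharp collar estimates of Section 3, the cut-off Hamiltonian of Section 4, and the extremal surfaces of Section 5. No result of [A1] is used.

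Our bound on the distortion of $F$ degenerates as $\delta\to0$, so the following question remains.

**Problem.** *For separating geodesics and a fixed $|\eta|<\pi/2$, can the dilatation of the conjugating map be bounded independently of the surface?*

## 2. Real hyperplanes and complex half-spaces

On $\mathbb C^{n+1}$, $n\ge2$, let $z\cdot u=-z_0u_0+z_1u_1+\dots+z_nu_n$ and $\langle z,u\rangle=z\cdot\bar u$. The space $X=\mathbb H^n_{\mathbb C}$ consists of the lines on which $\langle\,,\rangle$ is negative. We identify $\mathbb H^n_{\mathbb R}$ with the future sheet of $\{x\in\mathbb R^{n+1}:x\cdot x=-1\}$, and $PO(n,1)$ with the group of real Lorentz matrices preserving this sheet.

Let $\langle z,z\rangle<0$. Multiply $z$ by a unit scalar so that $z\cdot z\le0$. The real and imaginary parts of $z$ are then orthogonal, and the real part is timelike. So the imaginary part is spacelike or zero, and
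$$|z\cdot z|\ge-\langle z,z\rangle>0. \tag{2.1}$$
It follows that each point of $X$ has a unique *normal lift*
$$z=x\cos r+iv\sin r,\qquad z\cdot z=-1,\qquad 0\le r<\pi/4, \tag{2.2}$$
where $x\in\mathbb H^n_{\mathbb R}$ and $v$ is a unit tangent vector at $x$. This lift is holomorphic, and $x$ is the orthogonal projection of the point to $\mathbb H^n_{\mathbb R}$.

A real vector $\nu$ with $\nu\cdot\nu=1$ is a normal of the hyperplane $P_\nu=\{x\cdot\nu=0\}\subset\mathbb H^n_{\mathbb R}$. Write $z=z'+(z\cdot\nu)\nu$. The rotation about the complex hyperplane $P^{\mathbb C}_\nu=\{z\cdot\nu=0\}\subset X$ is
$$R_\nu(\theta)z=z'+e^{i\theta}(z\cdot\nu)\nu .$$
Note that $R_{-\nu}(\theta)=R_\nu(\theta)$.

**Lemma 2.3.** *There is a unique holomorphic function $s_\nu=a+ib$ on $X$ with $|b|<\pi/4$ and $\sinh s_\nu=z\cdot\nu$ for normal lifts $z$. It is $1$-Lipschitz, and on $\mathbb H^n_{\mathbb R}$ it is the signed distance to $P_\nu$. The function $w_\nu=\tanh s_\nu$ satisfies*
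$$w_{-\nu}=-w_\nu,\qquad w_\nu\circ R_\nu(\theta)=e^{i\theta}w_\nu,\qquad w_{g\nu}\circ g=w_\nu\quad(g\in PO(n,1)).$$

*Proof.* Put $\zeta=z\cdot\nu$. Then $z'\cdot z'=-1-\zeta^2$ and $\langle z',z'\rangle<-|\zeta|^2$. By (2.1), $|1+\zeta^2|>|\zeta|^2$, that is, $\operatorname{Re}\zeta^2>-1/2$. The function $\sinh$ maps the strip $|b|<\pi/4$ conformally onto this region, because $\operatorname{Re}(1+2\sinh^2s)=\cosh2a\cos2b$. This defines $s_\nu$.

The map $w_\nu$ takes values in the unit disc. By the Schwarz lemma, $|ds_\nu|\le|dw_\nu|/(1-|w_\nu|^2)$ is at most the line element of $X$. For an arbitrary lift we have
$$w_\nu^2=-\frac{(z\cdot\nu)^2}{z'\cdot z'}. \tag{2.4}$$
This gives the rotation formula up to sign, and the sign is fixed by continuity in $\theta$. The other claims are immediate. ∎

Our half-spaces are the sets $\{\operatorname{Re}(e^{-i\psi}w_\nu)\ge0\}$ with $|\psi|<\pi/2$. Since $\tanh(a+ib)$ is a positive multiple of $\sinh2a+i\sin2b$, the function
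$$\lambda_{\nu,\psi}=a+\tfrac12\operatorname{arsinh}(\tan\psi\,\sin2b) \tag{2.5}$$
has the same sign as $\operatorname{Re}(e^{-i\psi}w_\nu)$. On $\mathbb H^n_{\mathbb R}$ it is again the signed distance to $P_\nu$. Moreover,
$$\operatorname{Lip}(\lambda_{\nu,\psi})\le\frac1{\cos\psi},\qquad|\lambda_{\nu,\psi}-\lambda_{\nu,\psi'}|\le\tfrac12|\tan\psi-\tan\psi'|. \tag{2.6}$$

## 3. Collar lemmas in complex hyperbolic space

For $\delta>0$ define $\Theta_1(\delta)\in(0,\pi)$ and $\Theta_2(\delta)\in(\pi/2,\pi)$ by
$$\cosh2\delta\,\Bigl(1+2\cos\frac{2\Theta_1}3\Bigr)=3,\qquad\Theta_2=\pi-\arcsin\frac1{\cosh^2\delta}.$$
Both functions are strictly increasing. If $\sinh\delta\sinh(\ell/2)=1$, then $\cosh2\delta=(\cosh\ell+3)/(\cosh\ell-1)$, and therefore $\Theta_1(\delta)=3\arctan\sqrt{3/\cosh\ell}$.

The first lemma says that a half-space tilted by less than $\Theta_1(\delta)/2$ projects into the $\delta$-neighborhood of the corresponding real half-space.

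**Lemma 3.1.** *Let $0\le2\psi_0<\Theta_1(\delta)$. There is $c=c(\delta,\psi_0)>0$ such that $\lambda_{\nu,\psi}(z)\le-c$ whenever $|\psi|\le\psi_0$ and the projection $x$ of $z$ satisfies $x\cdot\nu\le-\sinh\delta$.*

*Proof.* By (2.2),
$$\sinh a\cos b=(x\cdot\nu)\cos r\le-\frac{\sinh\delta}{\sqrt2}.$$
So $a$ is negative and bounded away from zero. Put $\mu=2\sinh^2\delta$ and $y=\mu/\cos^2b$. Then $\sinh^2a\ge y/4$, so
$$\sinh^22a\ge\frac{y(y+4)}4,\qquad\sin^22b=\frac{4\mu(y-\mu)}{y^2}.$$

Let $k=\tan(\Theta_1/2)$. We claim that $k|\sin2b|\le\sinh2|a|$. By the last display it suffices to prove that
$$y^4+4y^3\ge16k^2\mu\,(y-\mu)\qquad\text{for }y>0.$$
In terms of $\gamma=\cos(\Theta_1/3)\in(1/2,1)$, the definition of $\Theta_1$ and the triple angle formula give
$$\mu=\frac{4(1-\gamma^2)}{4\gamma^2-1},\qquad k^2=\frac{(1-\gamma)(2\gamma+1)^2}{(1+\gamma)(2\gamma-1)^2}.$$
Consider the tangent line to the convex function $y^4+4y^3$ at $y_0=4(1-\gamma)/(2\gamma-1)$. Its slope is
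$$4y_0^2(y_0+3)=\frac{64(1-\gamma)^2(2\gamma+1)}{(2\gamma-1)^3}=16k^2\mu,$$
and it vanishes at $y_0(3y_0+8)/(4y_0+12)=\mu$. So the right side of the required inequality is this tangent line, which proves the claim.

With $\kappa=\tan\psi_0/k<1$ we now have
$$2\lambda_{\nu,\psi}\le-2|a|+\operatorname{arsinh}(\kappa\sinh2|a|).$$
The right side vanishes at $a=0$ and is strictly decreasing in $|a|$. The lemma follows. ∎

Two half-spaces tilted by the *same* angle stay disjoint for much longer. The reason is the following inequality.

**Lemma 3.2.** *Suppose that the half-spaces $\{x\cdot\nu_j\ge0\}$ of $\mathbb H^n_{\mathbb R}$, $j=1,2$, are at distance $d>0$. Write $s_{\nu_1}+s_{\nu_2}=A+iB$. Then everywhere in $X$,*
$$A<0\qquad\text{and}\qquad\cosh A\cos B>\cosh^2(d/2).$$

*Proof.* Put $C=\cosh d=-\nu_1\cdot\nu_2$, $\zeta_j=z\cdot\nu_j$ and $s_{\nu_1}-s_{\nu_2}=A'+iB'$. Note that $|B|,|B'|<\pi/2$.

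Split the normal lift as $z=z^\parallel+z^\perp$, with $z^\parallel$ in the complex span of $\nu_1,\nu_2$. The Lorentz form is positive definite on the real orthogonal complement of $\nu_1,\nu_2$. Hence
$$|1+z^\parallel\cdot z^\parallel|=|z^\perp\cdot z^\perp|\le\langle z^\perp,z^\perp\rangle<-\langle z^\parallel,z^\parallel\rangle .$$
After inverting the Gram matrix of $\nu_1,\nu_2$, this becomes
$$\bigl|C^2-1-\zeta_1^2-\zeta_2^2-2C\zeta_1\zeta_2\bigr|<|\zeta_1|^2+|\zeta_2|^2+2C\operatorname{Re}\zeta_1\bar\zeta_2. \tag{3.3}$$

By the addition formulas, the left side of (3.3) is $|uv|$, where
$$u=C-\cosh(A+iB),\qquad v=C+\cosh(A'+iB').$$
The right side is
$$\cosh A\,(\cosh A'+C\cos B')-\cos B\,(C\cosh A'+\cos B').$$
Now
$$|v|^2=(\cosh A'+C\cos B')^2+\sinh^2d\,\sin^2B'=(C\cosh A'+\cos B')^2-\sinh^2d\,\sinh^2A'.$$
So the right side of (3.3) is at most $(\cosh A-\cos B)|v|$, and we get $|u|<\cosh A-\cos B$. Square this, using
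$$|u|^2=C^2-2C\cosh A\cos B+\cosh^2A-\sin^2B.$$
The result is $C^2-1<2(C-1)\cosh A\cos B$, which is the stated inequality.

In particular $A$ never vanishes. It is negative at real points between the two hyperplanes, so it is negative on all of $X$. ∎

**Corollary 3.4.** *Let $0\le2\psi_0<\Theta_2(\delta)$. There is $c=c(\delta,\psi_0)>0$ such that $\lambda_{\nu_1,\psi}+\lambda_{\nu_2,\psi}\le-2c$ on $X$ whenever $|\psi|\le\psi_0$ and $\nu_1,\nu_2$ are as in Lemma 3.2 with $d\ge2\delta$.*

*Proof.* Put $k=\tan\psi$, $y_j=\operatorname{arsinh}(k\sin(2\operatorname{Im}s_{\nu_j}))$ and $y=(y_1+y_2)/2$. The sum to be estimated is $A+y$. Adding the equations for $\sinh y_1$ and $\sinh y_2$ gives
$$\sinh y\,\cosh\frac{y_1-y_2}2=k\sin B\cos B'.$$
Therefore
$$\cosh^2y\cos^2B\le(1+k^2\sin^2B)(1-\sin^2B)\le M^2,$$
where $M=1$ if $\psi_0\le\pi/4$, and $M=1/\sin2\psi_0$ otherwise.

The hypothesis on $\psi_0$ means that $M<\cosh^2\delta$. Define $c>0$ by $e^{2c}=\cosh^2\delta/M$. Lemma 3.2 gives $\cosh A>e^{2c}\cosh y$, and so $|A|-|y|>2c$. Since $A<0$, we conclude that $A+y<-2c$. ∎

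## 4. Bendings along totally geodesic hypersurfaces

Let $G\subset PO(n,1)$ be discrete. Let $\mathcal P$ be a nonempty $G$-invariant family of hyperplanes of $\mathbb H^n_{\mathbb R}$, called *walls*, with finitely many orbits. We assume that there are $G$-invariant radii $\delta(P)>0$ such that the open $\delta(P)$-neighborhoods of the walls are pairwise disjoint. The walls cut $\mathbb H^n_{\mathbb R}$ into open *pieces*, which are the vertices of a tree.

Let $\mathcal N$ be the set of unit normals of the walls. For $\nu\in\mathcal N$, let $Q_\nu$ be the piece adjacent to $P_\nu$ on the side $x\cdot\nu<0$. For a piece $Q$ put
$$\mathcal N(Q)=\{\nu:Q_\nu=Q\},\qquad\mathcal N^+(Q)=\{\nu:x\cdot\nu<0\text{ on }Q\}.$$
Thus $\mathcal N^+(Q)$ consists of all normals that point away from $Q$.

*Bending angles* are given by a $G$-invariant function $\eta:\mathcal N\to\mathbb R$ with $\eta(-\nu)=-\eta(\nu)$. Fix a piece $Q_0$ and a point $o\in Q_0$. For $0\le t\le1$ define isometries $T_t(Q)$ of $X$ by
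$$T_t(Q_0)=\mathrm{id},\qquad T_t(Q_{-\nu})=T_t(Q_\nu)R_\nu(t\eta(\nu)). \tag{4.1}$$
Put $\rho_{t\eta}(g)=T_t(gQ_0)g$. Induction along the tree gives
$$T_t(gQ)=\rho_{t\eta}(g)\,T_t(Q)\,g^{-1}, \tag{4.2}$$
so $\rho_{t\eta}$ is a homomorphism. For a single co-oriented geodesic on a surface, it is the bending of [A1, (4.5)].

We assume one of the following two conditions.

**(A)** $|\eta(\nu)|<\Theta_1(\delta(P_\nu))$ for all $\nu\in\mathcal N$.

**(B)** $\eta(\nu)=\Phi(Q_{-\nu})-\Phi(Q_\nu)$ for a $G$-invariant function $\Phi$ on the set of pieces, with $2|\Phi|<\Theta_2(\min_P\delta(P))$.

Put $\phi(\nu)=\eta(\nu)/2$ in case (A), and $\phi(\nu)=-\Phi(Q_\nu)$ in case (B). In both cases $\phi$ is $G$-invariant, $\eta(\nu)=\phi(\nu)-\phi(-\nu)$, and $\psi_0=\max|\phi|<\pi/2$.

There is a constant $c>0$ such that, for every piece $Q$, all distinct $\nu_1,\nu_2\in\mathcal N(Q)$ and all $t\in[0,1]$,
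$$\min\bigl(\lambda_{\nu_1,t\phi(\nu_1)},\ \lambda_{\nu_2,t\phi(\nu_2)}\bigr)\le-c\quad\text{on }X. \tag{4.3}$$
In case (B) this is Corollary 3.4. In case (A) the two sets $\{x\cdot\nu_j>-\sinh\delta(P_{\nu_j})\}$ are disjoint, so at each point of $X$ Lemma 3.1 applies to $\nu_1$ or to $\nu_2$.

We now carry the functions $w_\nu$ along with the bending by setting
$$w^t_\nu=e^{-it\phi(\nu)}\,w_\nu\circ T_t(Q_\nu)^{-1}.$$
From (4.1), (4.2) and Lemma 2.3 we get
$$w^t_{-\nu}=-w^t_\nu,\qquad w^t_{g\nu}=w^t_\nu\circ\rho_{t\eta}(g)^{-1}. \tag{4.4}$$
For $0<\epsilon<\pi/2-\psi_0$, let $U^t_\nu\subset X$ be the closed set where $w^t_\nu=0$ or $|\arg w^t_\nu|\le\pi/2+\epsilon$. Then $U^t_\nu\cup U^t_{-\nu}=X$. We call $U^t_\nu\cap U^t_{-\nu}$ the *wedge* of the wall $P_\nu$.

**Lemma 4.5.** *If $\epsilon$ is small enough in terms of $c$ and $\psi_0$, then the following hold for every piece $Q$.*

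1. *If $x\in Q$ and $\nu\in\mathcal N^+(Q)$, then $T_t(Q)x\notin U^t_\nu$.*
2. *For each compact $K\subset X$, only finitely many $\nu\in\mathcal N^+(Q)$ have $U^t_\nu\cap K\neq\emptyset$ for some $t\in[0,1]$.*
3. *If $\nu'$ is normal to a wall other than $P_\nu$ and points away from $P_\nu$, then $U^t_{\nu'}$ misses the wedge of $P_\nu$. In particular, the wedges are pairwise disjoint.*

*Proof.* Let $\nu\in\mathcal N(Q)$. At each point of $T_t(Q)^{-1}U^t_\nu$ we have $\lambda_{\nu,\psi}\ge0$ for some $\psi$ with $|\psi-t\phi(\nu)|\le\epsilon$. By (2.6) we can choose $\epsilon$ so that $\lambda_{\nu,t\phi(\nu)}\ge-c/2$ on this set. Then (4.3) and (2.6) show that
$$\operatorname{dist}(U^t_{\nu_1},U^t_{\nu_2})\ge\sigma:=\tfrac c2\cos\psi_0\qquad\text{for distinct }\nu_1,\nu_2\in\mathcal N(Q).$$

If $\nu'\in\mathcal N(Q_{-\nu})$ and $\nu'\ne-\nu$, the open $\sigma$-neighborhood of $U^t_{\nu'}$ therefore misses $U^t_{-\nu}$, and so lies in $U^t_\nu$. Hence, along any path $\nu_1,\dots,\nu_k$ in the tree without backtracking, the sets $U^t_{\nu_j}$ are nested. Moreover, $U^t_{\nu_k}$ is at distance at least $(k-1)\sigma$ from $X\setminus U^t_{\nu_1}$.

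For $x\in Q$ and $\nu\in\mathcal N(Q)$ the number $w_\nu(x)$ is negative, so $T_t(Q)x\notin U^t_\nu$. By nesting, (1) follows.

For (3), choose the sign of $\nu$ so that it points away from $P_{\nu'}$, and take a piece $Q'$ between the two walls. Then $U^t_\nu$ and $U^t_{\nu'}$ lie in the sets attached to two distinct elements of $\mathcal N(Q')$, and these are disjoint.

For (2), the distance estimate and (1) bound the distance in the tree from $Q$ to any $\nu$ in question. It remains to show that each piece $Q'$ contributes only finitely many $\nu\in\mathcal N(Q')$. For such a $\nu$, the function $\lambda_{\nu,t\phi(\nu)}$ is at least $-c/2$ somewhere on the compact set $\bigcup_{t}T_t(Q')^{-1}K$. At a fixed point $x\in Q'$ it equals $-\operatorname{dist}(x,P_\nu)$. So (2.6) bounds this distance, and the family of walls is locally finite. ∎

Next we interpolate across the wedges. Let $(\,,)$, $\nabla$ and $J$ denote the metric, connection and complex structure of $X$. Write $V[h]=\frac12J\operatorname{grad}h$ for the Hamiltonian field of a function $h$. The rotations $R_\nu(\theta)$ are generated by $V[m_\nu]$, where
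$$m_\nu=-\frac{|z\cdot\nu|^2}{\langle z,z\rangle}.$$

**Lemma 4.6.** *Let $\chi$ be a smooth $2\pi$-periodic function, and let $h=m_\nu\,\chi(\arg w_\nu)$. The field $V[h]$ is locally Lipschitz and vanishes on $P^{\mathbb C}_\nu$. Off $P^{\mathbb C}_\nu$ it is smooth, and for all unit tangent vectors $u$,*
$$|(\nabla_uV[h],u)|\le L_\chi:=\tfrac14\max|\chi''|+\tfrac12\max|\chi'|.$$

*Proof.* By (2.4), $h$ is a smooth multiple of $|w_\nu|^2\chi(\arg w_\nu)$. The function $|w|^2\chi(\arg w)$ has a Lipschitz gradient that vanishes at $w=0$. This gives the regularity statements.

Now take a lift with $\langle z,z\rangle=-1$ and $\zeta=z\cdot\nu\ne0$. Represent $u$ by a unit vector orthogonal to $z$. Then $\xi\mapsto z+\xi u$, $|\xi|<1$, is the Poincaré disc parametrization of a complex geodesic, and
$$(\nabla_uV[h],u)=-\tfrac12\operatorname{Hess}h(u,Ju)=\operatorname{Im}\,\partial_\xi^2h\big|_{\xi=0}.$$

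Put $\kappa=(u\cdot\nu)/\zeta$, and factor the quadratic polynomial
$$(\alpha z'+u')\cdot(\alpha z'+u')=(z'\cdot z')(\alpha-\alpha_1)(\alpha-\alpha_2).$$
Along the disc, by (2.4),
$$h=\frac{|\zeta|^2\,|1+\kappa\xi|^2}{1-|\xi|^2}\,\chi(\arg w_\nu),\qquad\log w_\nu=\text{const}+\log(1+\kappa\xi)-\tfrac12\sum_{j=1}^2\log(1-\alpha_j\xi).$$
Differentiating twice and writing $\beta_j=\alpha_j+\kappa$, we find
$$\partial_\xi^2h\big|_{\xi=0}=|\zeta|^2\Bigl[-\frac{\chi''}4\Bigl(\frac{\beta_1+\beta_2}2\Bigr)^2+\frac{\chi'}{2i}\cdot\frac{\beta_1^2+\beta_2^2}2\Bigr].$$

The vector $\alpha_jz'+u'$ is isotropic for the bilinear form. By (2.1) its Hermitian square cannot be negative. That square equals $1-|\alpha_j|^2-|\zeta\beta_j|^2$, so $|\zeta\beta_j|\le1$. The estimate follows. ∎

Choose $\chi$ so that $\chi(\theta)+\chi(\theta+\pi)=1$, and $\chi(\theta)=0$ for $|\theta-\pi|\le\pi/2-\epsilon$. Put
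$$m^t_\nu=m_\nu\circ T_t(Q_\nu)^{-1}=m^t_{-\nu},\qquad h^t_\nu=m^t_\nu\,\chi(\arg w^t_\nu).$$
Then $h^t_\nu$ vanishes off $U^t_\nu$, and $h^t_\nu+h^t_{-\nu}=m^t_\nu$ by (4.4). In particular, $V[h^t_\nu]$ is locally a Killing field outside the wedge of $P_\nu$.

Let $Y_t(Q)$ be the Killing field that gives the velocity of the motion $t\mapsto T_t(Q)$. We define
$$Z_t=Y_t(Q)+\sum_{\nu\in\mathcal N^+(Q)}\eta(\nu)\,V[h^t_\nu]. \tag{4.7}$$
By Lemma 4.5(2), the sum is locally finite, uniformly in $t$. So $Z_t$ is continuous in $t$, and locally Lipschitz on $X$ uniformly in $t$.

The field $Z_t$ does not depend on the choice of $Q$. Indeed, pass from $Q_\nu$ to $Q_{-\nu}$. By (4.1), the first term of (4.7) increases by $\eta(\nu)V[m^t_\nu]$. The sum changes by $-\eta(\nu)V[h^t_{-\nu}+h^t_\nu]$, and the two changes cancel.

*The flow of $Z_t$ is bi-Lipschitz.* By Lemma 4.5(3), near any point all terms of (4.7) but at most one are Killing fields. So Lemma 4.6 gives
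$$|(\nabla_uZ_t,u)|\le L:=L_\chi\max|\eta|$$
for unit vectors $u$, away from the locally finite union of the complex hyperplanes $T_t(Q_\nu)P^{\mathbb C}_\nu$. Integrate this along the geodesic segment joining two points, and use continuity for segments that lie in one of these hyperplanes. We find that any two integral curves $x_t,y_t$ satisfy
$$\Bigl|\frac d{dt}\operatorname{dist}(x_t,y_t)\Bigr|\le L\operatorname{dist}(x_t,y_t).$$
By Lemma 4.5(1), $Z_t(o)=0$. Hence no integral curve escapes to infinity in either time direction. The flow $F_t$, $0\le t\le1$, thus consists of $e^L$-bi-Lipschitz homeomorphisms of $X$.

*The flow is symplectic.* By Lemmas 4.5(3) and 4.6, $Z_t=Y_t(Q_\nu)$ on $T_t(Q_\nu)P^{\mathbb C}_\nu$. So $F_t=T_t(Q_\nu)$ on $P^{\mathbb C}_\nu$. All other integral curves avoid the moving hyperplanes, and there $Z_t$ is smooth and Hamiltonian. Hence $F_t$ is a symplectic diffeomorphism off $\bigcup_\nu P^{\mathbb C}_\nu$. Similarly, Lemma 4.5(1) gives $F_t=T_t(Q)$ on each piece $Q$.

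*The flow is equivariant.* Compare (4.7) for $Q_0$ and for $gQ_0$. By (4.2) and (4.4),
$$Z_t=Y_t(gQ_0)+\rho_{t\eta}(g)_*Z_t .$$
Here $Y_t(gQ_0)$ is the velocity field of $t\mapsto\rho_{t\eta}(g)$. So $t\mapsto\rho_{t\eta}(g)F_t(x)$ is the integral curve of $Z_t$ that starts at $gx$. In other words, $F_t\circ g=\rho_{t\eta}(g)\circ F_t$.

Finally, we use a theorem of Mostow and Pansu [Mo], [Pa]. A bi-Lipschitz homeomorphism of $\mathbb H^n_{\mathbb C}$ extends to a homeomorphism of the closed ball, and its boundary map is quasiconformal for the Carnot–Carathéodory metric. Equivariance extends by continuity. This proves the first part of our general result.

**Theorem 4.8.** *Let $G\subset PO(n,1)$, $n\ge2$, and $\mathcal P$ be as above, and suppose that $\eta$ satisfies (A) or (B). Then the representations $\rho_{t\eta}$, $0\le t\le1$, are quasiconformally induced by an isotopy $F_t$ that is isometric on each piece of $\mathbb H^n_{\mathbb R}$. The bi-Lipschitz constant of $F_t$ depends only on the radii $\delta(P)$ and the values of $\eta$, respectively $\Phi$.*

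*If (A) or (B) holds with non-strict inequalities, then $\rho_\eta$ is still discrete and faithful.*

*Proof.* Only the last statement remains. Define $\phi$ as before, and note that still $\psi_0<\pi/2$. For $t<1$ the construction above applies to $t\eta$ and $t\phi$.

Suppose that $gQ_0\ne Q_0$, and let $\nu\in\mathcal N(Q_0)$ point towards $gQ_0$. By Lemma 4.5(1), the point $\rho_{t\eta}(g)o=T_t(gQ_0)go$ is not in $U^t_{-\nu}$. So $\lambda_{\nu,t\phi(\nu)}$ is positive at this point, while it equals $-\operatorname{dist}(o,P_\nu)$ at $o$. By (2.6),
$$\operatorname{dist}(o,\rho_{t\eta}(g)o)\ge\cos\psi_0\,\operatorname{dist}(o,\partial Q_0)>0,$$
and this persists at $t=1$. On the stabilizer of $Q_0$, the representation $\rho_\eta$ is the inclusion. Hence $\rho_\eta$ is discrete and faithful. ∎

For surfaces we need the collar theorem [Bu, Theorem 4.1.1]. Let disjoint simple closed geodesics on a closed orientable hyperbolic surface have lengths $\ell_j$. Then their closed collars of radii $\operatorname{arsinh}(1/\sinh(\ell_j/2))$ are disjoint embedded annuli. By compactness, slightly wider collars are still disjoint and embedded.

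**Theorem 4.9.** *Let $G\subset PO(2,1)$ uniformize a closed orientable surface of genus $p\ge2$. Let $\alpha$ be a simple closed geodesic on it, of length $\ell$, with an embedded open collar of radius $\delta$. The bending $\rho_\eta$ along $\alpha$ is quasiconformally induced in each of the following cases:*

(a) $|\eta|\le 3\arctan\sqrt{3/\cosh\ell}$;

(b) *$\alpha$ separates the surface and $|\eta|<\pi-\arcsin(1/\cosh^2\delta)$.*

*Proof.* Apply Theorem 4.8 to the lifts of $\alpha$. In case (a), the collar theorem and the strict monotonicity of $\Theta_1$ give condition (A). In case (b), take $\Phi=-\eta/2$ on one side of $\alpha$ and $\Phi=\eta/2$ on the other. This gives condition (B). ∎

**Corollary 4.10.** *For $G$ as in Theorem 4.9, let $\ell_1,\dots,\ell_{3p-3}$ be the lengths of the geodesics in a pants decomposition. Simultaneous bending along them maps the box*
$$|\eta_j|\le3\arctan\sqrt{3/\cosh\ell_j},\qquad j=1,\dots,3p-3,$$
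*injectively into $\mathcal T(G)$. All the resulting representations are quasiconformally induced.*

*Proof.* Condition (A) holds by the collar theorem, so only injectivity needs proof. The stabilizer $G_Q$ of a piece is a non-elementary Fuchsian group. Its centralizer in $PU(2,1)$ fixes three points of $\partial\mathbb H^2_{\mathbb R}$ and is therefore trivial.

By (4.2), $\rho_\eta$ restricts on $G_Q$ to conjugation by $T_1(Q)$. Taking $Q=Q_0$, we see that two conjugate bendings are equal. They then have the same $T_1(Q)$ for all $Q$. By (4.1) their angles agree modulo $2\pi$, and so they agree. ∎

## 5. Extremal surfaces and accidental parabolics

A matrix in $SU(2,1)$ with real trace $\omega$ has characteristic polynomial $(x-1)(x^2-(\omega-1)x+1)$. It is therefore elliptic if $-1<\omega<3$, and unipotent if $\omega=3$. A representation that sends an element of infinite order to an elliptic one cannot be both discrete and faithful.

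**Theorem 5.1.** *Fix $p\ge2$.*

(a) *Let $\ell>0$ and $3\arctan\sqrt{3/\cosh\ell}<\eta\le\pi$. Some closed surface of genus $p$ has a non-separating simple geodesic of length $\ell$ for which $\rho_\eta$ is not a discrete faithful representation.*

(b) *Let $\delta>0$. Some closed surface of genus $p$ has a separating simple geodesic, with maximal collar radius $\delta$, for which $\rho_\eta$ is:*

- *quasiconformally induced if $|\eta|<\Theta_2(\delta)$;*
- *discrete and faithful, with an accidental parabolic element, if $|\eta|=\Theta_2(\delta)$;*
- *not a discrete faithful representation if $\Theta_2(\delta)<|\eta|\le\pi$.*

*Proof.* (a) In a pair of pants with boundary lengths $\ell,\ell,\ell'$, the distance $d$ between the first two boundary curves satisfies
$$C:=\cosh d=\frac{\cosh^2(\ell/2)+\cosh(\ell'/2)}{\sinh^2(\ell/2)}.$$
As $\ell'\to0$, we have $\sinh(d/2)\sinh(\ell/2)\to1$. So we can fix $\ell'$ such that $\Theta_1(d/2)<\eta$. Glue the first two curves with a twist $\tau$, forming a geodesic $\alpha$. Attach a surface of genus $p-1$ along the third curve.

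Lift the common perpendicular of length $d$ to a segment that crosses $Q_0$ and ends at a point $x$ of a wall $P_\nu$, where $\nu\in\mathcal N(Q_0)$. Co-orient $\alpha$ by $\nu$. The group $G$ contains the element $g$ that translates by $d$ along this segment and then by $\tau$ along $P_\nu$. Since $gQ_0=Q_{-\nu}$, we have $\rho_\eta(g)=R_\nu(\eta)g$. In the orthonormal basis formed by $x$, the tangent to $P_\nu$, and $\nu$, one reads off
$$\operatorname{tr}\rho_\eta(g)=(C+1)\cosh\tau+Ce^{i\eta},\qquad\det\rho_\eta(g)=e^{i\eta}.$$

Suppose first that $C\cos(\eta/2)<1$, and take $\tau=0$. Then $\rho_\eta(g)$ preserves the complex span of $x$ and $\nu$. On this span, $e^{-i\eta/2}\rho_\eta(g)$ is an element of $SU(1,1)$ with trace $2C\cos(\eta/2)\in[0,2)$. So $\rho_\eta(g)$ is elliptic.

Suppose next that $C\cos(\eta/2)\ge1$. With $q=\cos(\eta/6)\ge\sqrt3/2$ we have
$$2\cos(\eta/3)-1-\cos(\eta/2)=(1-q)(4q^2-3)\ge0.$$
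Hence $2C\cos(\eta/3)\ge C+1$, and we can choose $\tau$ with $(C+1)\cosh\tau=2C\cos(\eta/3)$. The matrix $e^{-i\eta/3}\rho_\eta(g)\in SU(2,1)$ then has trace
$$C\bigl(1+2\cos(2\eta/3)\bigr).$$
This lies in $[0,3)$ because $\Theta_1(d/2)<\eta\le\pi$. So $\rho_\eta(g)$ is again elliptic.

(b) Define $\tau>0$ and $\delta'>\delta$ by $\sinh\tau=\sqrt2/\sinh\delta$ and $\sinh\delta'=\cosh\delta$. Then
$$\tanh\delta\,\tanh\delta'\,\cosh\tau=1,\qquad\sinh^2\delta\,\cosh\tau=\sqrt{\cosh^4\delta-1}.$$
Take points $x_1,x_2$ at distance $\tau$ on a line $P_\nu$. By the first identity, there is a right-angled pentagon on the negative side of $P_\nu$ with base $[x_1,x_2]$, whose sides at $x_1$ and $x_2$ have lengths $\delta$ and $\delta'$.

Adjoin the image of this pentagon under the half-turn about the midpoint of the base. The union is a right-angled hexagon. Two of its sides, $E_1$ and $E_2$, are perpendicular to $P_\nu$. Two others lie on lines at distance $\delta'$ from $P_\nu$. The last two lie on lines at distance $\delta$, with normals
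$$\nu_1=x_1\sinh\delta-\nu\cosh\delta,\qquad\nu_2=x_2\sinh\delta+\nu\cosh\delta.$$
If $p>2$, glue a compact right-angled $2p$-gon along one of the sides at distance $\delta'$. The lines of the new sides lie beyond the line of that side. For every $p$ we obtain a right-angled $(2p+2)$-gon $H$ in which the lines of all sides other than $E_1,E_2$ are at distance at least $\delta$ from $P_\nu$.

Let $W$ be the reflection group of $H$. Send the reflections in the sides alternately to the two generators of $(\mathbb Z/2)^2$, and let $G$ be the kernel. It is torsion free, preserves orientation, and uniformizes a closed surface of Euler characteristic $2-2p$.

Let $D\subset W$ be generated by the reflections in $E_1$ and $E_2$. It preserves $P_\nu$, and the open $\delta$-neighborhood of $P_\nu$ lies in $D\cdot H$. So the lines of $\mathcal P=W\cdot P_\nu$ have disjoint open $\delta$-neighborhoods. The radius $\delta$ is maximal, as one sees by reflecting $P_\nu$ in $P_{\nu_1}$.

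There are two sides between $E_1$ and $E_2$, so $D$ maps onto $(\mathbb Z/2)^2$. Hence $\mathcal P$ is a single $G$-orbit, and it projects to one simple closed geodesic $\alpha$. Coloring the two parts of $H\setminus P_\nu$ differently gives a $W$-invariant coloring of the pieces. So $\alpha$ separates, and the bending $\rho_\eta$ is defined on all of $W$.

Take $Q_0=Q_\nu$, and let $r_j\in W$ be the reflection in $P_{\nu_j}$. Then $r_1$ preserves $Q_0$ and $r_2$ preserves $Q_{-\nu}$. By (4.2), $\rho_\eta(r_1)$ and $\rho_\eta(r_2)$ are the complex reflections of order two with polar vectors $\nu_1$ and $R_\nu(\eta)\nu_2$. Their product lies in $SU(2,1)$ and has trace $4N(\eta)-1$, where
$$N(\eta)=\bigl|\langle R_\nu(\eta)\nu_2,\nu_1\rangle\bigr|^2=\Bigl|\sqrt{\cosh^4\delta-1}+e^{i\eta}\cosh^2\delta\Bigr|^2.$$

The function $N$ is even, positive, and strictly decreasing on $[0,\pi]$. It equals $1$ when $\cos\eta=-\sqrt{1-\cosh^{-4}\delta}$, that is, when $|\eta|=\Theta_2(\delta)$. Since $N(0)>1$, the element $(r_1r_2)^2\in G$ is hyperbolic. Its image is unipotent for $|\eta|=\Theta_2(\delta)$, and elliptic or trivial for $\Theta_2(\delta)<|\eta|\le\pi$.

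By Theorem 4.8, $\rho_\eta$ is quasiconformally induced for $|\eta|<\Theta_2(\delta)$, and it is discrete and faithful for $|\eta|=\Theta_2(\delta)$. In the latter case the unipotent element is nontrivial, and hence parabolic. ∎

## References

[AM] B. Aebischer and R. Miner, Deformation of Schottky groups in complex hyperbolic space. Conform. Geom. Dyn. **3** (1999), 24–36.

[A1] B. Apanasov, Bending deformations of complex hyperbolic surfaces. J. reine angew. Math. **492** (1997), 75–91; arXiv:math/9608210.

[A2] B. Apanasov, Deformations and stability in complex hyperbolic geometry. arXiv:math/9712281.

[BPW] S. Ballas, J. Paupert and P. Will, Rank 1 deformations of non-cocompact hyperbolic lattices. arXiv:1702.00508.

[Bu] P. Buser, Geometry and Spectra of Compact Riemann Surfaces. Birkhäuser, 1992.

[GM] W. Goldman and J. Millson, Local rigidity of discrete groups acting on complex hyperbolic space. Invent. Math. **88** (1987), 495–520.

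[Gu] O. Guichard, Groupes plongés quasi isométriquement dans un groupe de Lie. Math. Ann. **330** (2004), 331–351.

[JM] D. Johnson and J. Millson, Deformation spaces associated to compact hyperbolic manifolds. In: Discrete Groups in Geometry and Analysis, Birkhäuser, 1987, 48–106.

[KR] A. Korányi and H. M. Reimann, Quasiconformal mappings on the Heisenberg group. Invent. Math. **80** (1985), 309–338.

[Mo] G. D. Mostow, Strong Rigidity of Locally Symmetric Spaces. Princeton Univ. Press, 1973.

[Pa] P. Pansu, Métriques de Carnot–Carathéodory et quasiisométries des espaces symétriques de rang un. Ann. of Math. **129** (1989), 1–60.

[PP] J. Parker and I. Platis, Open sets of maximal dimension in complex hyperbolic quasi-Fuchsian space. J. Differential Geom. **73** (2006), 319–350.

[Pl] I. Platis, Quakebend deformations in complex hyperbolic quasi-Fuchsian space. Geom. Topol. **12** (2008), 431–459.

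[W] P. Will, Bending Fuchsian representations of fundamental groups of cusped surfaces in PU(2,1). J. Differential Geom. **90** (2012), 473–520; arXiv:1101.0925.
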